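\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\Z{\mathbb{Z}}

\title{Decoupling the box-basket-ball system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Lam, Pylyavskyy and
Sakamoto that the box-basket-ball system is solitonic. If the places are
numbered so as to skip the first ball of each run of balls, then every basket
advances by exactly one in each time step. The system is therefore the product
of the ordinary box-ball system and a shift. Its soliton content and its
scattering are read off from this description.
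\end{abstract}
\maketitle

\section{Introduction}

The box-ball system of Takahashi and Satsuma \cite{TS} is a cellular automaton
in which every state breaks up into solitons. That these solitons keep their
amplitudes and scatter two at a time was proved by ultradiscretization in
\cite{TNS}, and by means of crystals and the Yang--Baxter relation in
\cite{FOY}. It was later found that rigged configurations make the dynamics
linear \cite{Ta,KOSTY}.

Lam, Pylyavskyy and Sakamoto \cite{LPS} replaced the combinatorial $R$-matrix of
this system by a whurl relation of \cite{LP}. In the resulting
\emph{box-basket-ball system} a ball may also sit in a basket, and the baskets
themselves travel. Their main theorem \cite[Theorem 5.8]{LPS} says that this
system too is solitonic. Its proof, the only one known to us, follows individual
balls and baskets through the collision of a fast soliton with a slow one. It
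then passes to general states using the commutativity of the time evolutions,
which comes from the Yang--Baxter relation, and the theorems of \cite{TS,FOY}.

The purpose of this note is to prove the same theorem by a change of
coordinates. Write all boxes and baskets in one row, so that the balls form a
binary word. A basket never holds the first ball of a run of this word, so we
number the places with those first balls left out. In this numbering
\emph{every basket moves by exactly one step, whatever the balls do}, while the
word evolves as an ordinary box-ball system (Theorem \ref{thm:decouple}). The
word in turn has linear coordinates (Theorem \ref{thm:linear}). To find the
outcome of a scattering it is then enough to write down a state with the right
coordinates. We do this in Section \ref{sec:scattering}, where the main theorem
appears as Theorem \ref{thm:main}. No collision has to be followed, and the
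Yang--Baxter relation is not used.

Let us say what is taken from earlier work. The passage from a state to a word
is the \emph{unbasketing} of \cite{LPS}, who showed that it commutes with the
evolution of infinite capacity. Unbasketing forgets the baskets, and our
contribution is the coordinate that restores them. It is in the spirit of
riggings and of the slots of \cite{FNRW}, which also measure position with part
of each soliton discounted. Theorem \ref{thm:linear} is known \cite{Ta,KOSTY},
and Kakei, Nimmo, Tsujimoto and Willox \cite{KNTW} gave an elementary proof of
the linearization, based on the $10$-elimination of \cite{YYT,MIT}. In Section
\ref{sec:proof} we give a one-page version of this elimination argument, so that
no result has to be quoted anywhere in the paper.

It would be interesting to know whether the systems attached to other whurl
relations, which are conjectured in \cite{LPS} to be solitonic, split in a
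similar way.

\section{The box-ball system}

\subsection{Words and the carrier}
A \emph{word} is a sequence $\eta\in\{0,1\}^{\Z}$ with finitely many $1$'s, which
we call balls. A \emph{run} is a maximal block of $1$'s, and its first position
is its \emph{head}. For $\ell\in\{1,2,\dots,\infty\}$, the word $T_\ell\eta$ is
produced by a carrier of capacity $\ell$ \cite{TM}, who starts empty and walks
from left to right. At a $1$ she picks up the ball unless she is full. At a $0$
she drops a ball unless she is empty. Thus $T_1$ is translation by one.

\begin{lemma}\label{lem:heads}
Let $p_1<\dots<p_N$ be the heads of $\eta$. From the $j$-th run the carrier picks
up an initial segment $[p_j,p_j+m_j)$, where $m_j\ge1$. The heads of $T_\ell\eta$
are the positions $p_j+m_j$.
\end{lemma}

\begin{proof}
She is not full after passing a $0$, and once full she stays so until the run
ends. This gives the first claim. She leaves a $0$ behind either when she picks
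up a ball or when she passes a $0$ with no load. In the second case her next
output is again $0$. In the first case it is $1$, unless she picks up another
ball.
\end{proof}

\subsection{Linearization}
A \emph{string} is a pair of integers $(k,J)$ with $k\ge1$. We call $k$ its
\emph{length} and $J$ its \emph{label}. The following theorem is proved in
Section \ref{sec:proof}.

\begin{theorem}\label{thm:linear}
There is a bijection from words to finite multisets of strings, sending the zero
word to the empty multiset, with the following properties.
\begin{enumerate}
\item $T_\ell$ replaces each string $(k,J)$ by $(k,J+\min(k,\ell))$.
\item Put a new run of length $k$ and head $p$ to the left of all the runs of a
word, with at least $k$ zeros after it. This creates the string $(k,p)$ and
replaces each old string $(k',J)$ by $(k',J-2\min(k,k'))$.
\end{enumerate}
\end{theorem}

By (2), if the runs of a word have lengths $k_j$ and heads $p_j$, and if
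$p_{j+1}\ge p_j+2k_j$ for all $j$, then its strings are
\begin{equation}\label{eq:separated}
\Bigl(k_j,\ p_j-2\sum_{i<j}\min(k_i,k_j)\Bigr).
\end{equation}

\section{The box-basket-ball system}

\subsection{Time evolution}
We recall the definition from \cite{LPS}. A \emph{site} is a triple $(d,e,f)$ of
nonnegative integers with $d+f=e+1$. It consists of one box and $e$ baskets, of
which $f$ hold a ball and $d$ are empty. A \emph{state} is a sequence
$S=(S_i)_{i\in\Z}$ of sites, all but finitely many equal to the vacuum $(1,0,0)$.
The evolution $T_\ell$ is performed by a carrier $(a,b,c)$ holding $b$ baskets
and $c$ balls, where $a=\ell+b-c$. She starts on the far left as $(\ell,0,0)$.
When she passes a site $(d,e,f)$, the site and the carrier become
\[
(d',e',f')=(d+P-Q,\ e+P-R,\ f+Q-R),
\]
\[
(a',b',c')=(a-P+Q,\ b-P+R,\ c-Q+R),
\]
where
\[
P=\min(a+b,a+c,b+f),\quad Q=\min(e+c,d+c,d+b),\quad R=\min(a+e,d+f,e+f).
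\]
This rule conserves baskets, balls and the relations $d+f=e+1$, $a=\ell+b-c$. So
it is determined by $e'$ and $f'$.

Put $m=\min(a,f,\ell)$. The two relations give $P=b+m$, $R=e+\min(m,1)$ and
$Q=d+\min(c+f-1,c,b)$. Since $m=0$ forces $f=0$ or $c>b$, the rule reads
\begin{equation}\label{eq:rule}
(e',f')=
\begin{cases}
\bigl(b+m-1,\ \min(b,c)\bigr) & \text{if } m>0,\\
\bigl(b,\ \min(b+1,c+f)\bigr) & \text{if } m=0.
\end{cases}
\end{equation}
For $\ell=\infty$ we have $m=f$, and \eqref{eq:rule} is the combinatorial rule of
\cite{LPS}: with boxes filled before baskets, the empty baskets advance one site,
and then each ball in turn jumps to the next free place.

\subsection{Unbasketing}
Write a site $(d,e,f)$ as the block $1^f0^d$. We regard the first letter as the
box and the other letters as the baskets. Concatenating the blocks of $S$ gives a
word $\eta(S)$, indexed so that site $i$ has position $i$ for $i\ll0$. If the
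$j$-th basket from the left lies in site $i$, then its position is $i+j$.

\begin{lemma}\label{lem:unbasket}
We have $\eta(T_\ell S)=T_\ell\,\eta(S)$. A basket keeps its position if the
box-ball carrier picks up a ball there. Otherwise its position increases by one.
\end{lemma}

\begin{proof}
Consider pairs $(w,h)$ consisting of a finite binary word $w$ and a load
$h\ge 0$. Call such a pair \emph{packed} if in $w1^h$ all ones precede all zeros.
If a packed pair has $|w|=b$ and contains $c$ balls in all, then $w$ contains
$\min(b,c)$ of them and $h=\max(c-b,0)$.

Run the two carriers side by side. We claim that when $(a,b,c)$ arrives at site
$i$, the box-ball carrier arrives at the block of $S_i$ with a load $h$, having
written the new blocks of all earlier sites and then a word $w$, where $(w,h)$ is
packed, $|w|=b$, and $(w,h)$ contains $c$ balls. This is true for $i\ll0$.

Assume it for $i$, and let $S_i=(d,e,f)$. The box-ball carrier has room for
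$\ell-h=\min(\ell,a)$ more balls, so she picks up exactly the first $m$ letters
of $1^f0^d$. After that she writes ones as long as she is not empty. So she
writes $0^mv$ and leaves with a load $h'$, where $(v,h')$ is packed.
\begin{itemize}
\item If $m>0$, then $w0^m$ is the new block prescribed by \eqref{eq:rule}, and
the packed pair $(v,h')$ is left over.
\item If $m=0$, then $(wv,h')$ is packed. Indeed, if $w$ contains a zero then
$h=0$, hence $f=0$, and there is no ball in $(v,h')$. The pair $(wv,h')$ contains
$c+f$ balls, so its first $b+1$ letters are the new block prescribed by
\eqref{eq:rule}, and a packed pair is left over.
\end{itemize}
By conservation of letters and of balls, the pair left over has length $b'$ and
contains $c'$ balls. This proves the claim, and with it the first assertion.

By \eqref{eq:rule}, the new site $i$ has the $b$ baskets brought from site $i-1$
and $\max(m-1,0)$ others. So, with baskets numbered from left to right, the first
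$\max(m-1,0)$ baskets of $S_i$ stay in site $i$ and the rest pass to site $i+1$.
Those that stay are the baskets among the first $m$ letters of the block.
\end{proof}

\subsection{Decoupling}
To each position $x$ of $\eta(S)$ that is not a head we give the \emph{label}
\[
y(x)=x-\#\{\text{heads to the left of }x\}.
\]
This is an increasing bijection from the non-heads onto $\Z$. No block contains
$01$, so no basket is a head. Let $Y(S)$ be the set of labels of the baskets.

\begin{theorem}\label{thm:decouple}
The map $S\mapsto(\eta(S),Y(S))$ is a bijection from states to pairs consisting
of a word and a finite subset of $\Z$. For every $\ell$,
\[
\eta(T_\ell S)=T_\ell\,\eta(S),\qquad Y(T_\ell S)=Y(S)+1.
\]
\end{theorem}

\begin{proof}
Given $(\eta,Y)$, declare the non-heads with labels in $Y$ to be baskets, and cut
$\eta$ in front of every other position. The pieces do not contain $01$, so they
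are the blocks of a state. This inverts the map.

Now take a basket at position $x$ with $j$ heads to its left, so that its label
is $x-j$, and apply Lemmas \ref{lem:heads} and \ref{lem:unbasket}. If a ball is
picked up at $x$, then $p_j<x<p_j+m_j$. The basket stays at $x$ and now has $j-1$
heads to its left. Otherwise it moves to $x+1$ and still has $j$ heads to its
left. In both cases its new label is $x-j+1$.
\end{proof}

\begin{example}
We evolve the state of \cite[Example 3.5]{LPS}, placed at sites $0,1,2$. Bars
separate the sites.
\[
\begin{array}{c|l|l|l|l}
 & \text{word} & \text{heads} & \text{baskets} & Y\\ \hline
S & 110|11100|110 & 0,3,8 & 1,2,4,5,6,7,9,10 & \{0,\dots,7\}\\
T_\infty S & 00|1000|1100|11|1|1 & 2,6,10 & 1,3,4,5,7,8,9,11 & \{1,\dots,8\}
\end{array}
\]
\end{example}

By the \emph{data} of $S$ we mean the strings of $\eta(S)$ together with $Y(S)$.
Theorems \ref{thm:linear} and \ref{thm:decouple} say that \emph{any data belong
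to exactly one state, and $T_\ell$ adds $\min(k,\ell)$ to the label of a string
of length $k$ and $1$ to the label of a basket}. Translation by one site adds $1$
to all labels.

\section{Solitons}

\subsection{Classification}
As in \cite{LPS}, let $V=(1,0,0)$ and $F=(0,0,1)$, and for $a\ge1$ let
$B_a=(a+1,a,0)$ and $U_a=(a,a,1)$. Write $F_k$ for $k$ consecutive sites $F$; for
$k\ge2$ this is a \emph{fast soliton}. Call a state \emph{slow} if its word does
not contain $11$. Equivalently, its sites are of the four kinds above, and no $F$
is directly followed by an $F$ or a $U_a$.

A \emph{soliton} of speed $v$ is a non-vacuum state that $T_\infty$ translates by
$v$ sites. It is \emph{basic} if it does not split into two solitons with at
least $v$ vacuum sites between them. In a \emph{disjoint union} of solitons,
written from left to right with the sign $\sqcup$, a soliton of speed $v$ is
followed by at least $v$ vacuum sites. We first recover the list of
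\cite[Proposition 4.2]{LPS}.

\begin{prop}\label{prop:solitons}
A state is slow if and only if all its strings have length one. The basic
solitons are the fast solitons $F_k$, of speed $k$, and the slow states whose
non-vacuum sites are consecutive, of speed one.
\end{prop}

\begin{proof}
By \eqref{eq:separated}, the word with strings $(v,J_1),\dots,(v,J_n)$, where
$J_1\le\dots\le J_n$, consists of runs of length $v$ with heads $J_j+2v(j-1)$.
Taking $v=1$ gives the first assertion. Comparing data, $T_\infty$ translates a
state by $v$ exactly when all its strings have length $v$ and either $v=1$ or
there are no baskets. So the solitons of speed one are the non-vacuum slow
states, and those of speed $v\ge2$ are the disjoint unions of copies of $F_v$.
\end{proof}

\subsection{Disjoint unions}

\begin{lemma}\label{lem:union}
Let $A$ be a fast soliton or a slow state, with $b$ baskets and with runs of
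lengths $k_1,\dots,k_n$. Let $S$ be any state lying to the right of $A$, with at
least as many vacuum sites in between as the speed of $A$. Then the data of
$A\sqcup S$ are those of $A$ together with those of $S$, the latter changed by
\[
(k,J)\mapsto\Bigl(k,\ J+b-2\sum_{i=1}^n\min(k,k_i)\Bigr),\qquad y\mapsto y+b-n.
\]
\end{lemma}

\begin{proof}
The letters of $A$ keep their positions. Those of $S$ are pushed $b$ places to
the right and have $n$ more heads to their left. This gives the basket labels.
For the strings, add the runs of $A$ one at a time from right to left, using
Theorem \ref{thm:linear}(2).
\end{proof}

\section{Scattering}\label{sec:scattering}

\subsection{Some notation}
The \emph{slow part} of a state is the slow state with the same basket labels and
the same strings of length one. For a slow state $A$, let $\sigma A$ be the slow
state obtained by lowering all string labels by $2$ and all basket labels by $1$.
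It has as many balls and as many baskets as $A$.

Let $A$ be slow, with $n$ balls and $b$ baskets. Let $F_{k_1},\dots,F_{k_r}$ be
fast solitons starting at sites $q_1<\dots<q_r$, and put
$I_j=q_j-2\sum_{i<j}\min(k_i,k_j)$. Lemma \ref{lem:union} gives the data of the
following two disjoint unions:
\begin{align}
F_{k_1}\sqcup\dots\sqcup F_{k_r}\sqcup A:&\quad
\text{the data of $\sigma^rA$, and the strings $(k_j,I_j)$};\label{eq:in}\\
A\sqcup F_{k_1}\sqcup\dots\sqcup F_{k_r}:&\quad
\text{the data of $A$, and the strings $(k_j,I_j+b-2n)$}.\label{eq:out}
\end{align}

\subsection{Evolution of an arbitrary state}

\begin{prop}\label{prop:asymptotic}
Let $S$ be any state, and let its slow part $A$ have $n$ balls and $b$ baskets.
Let $(k_1,J_1),\dots,(k_r,J_r)$ be its strings of length at least two, in
increasing lexicographic order. For all large $t$, the state $T_\infty^tS$ is the
disjoint union of $A$, translated by $t$, and of the solitons $F_{k_j}$ starting
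at the sites
\[
q_j=J_j+k_jt+2n-b+2(k_1+\dots+k_{j-1}).
\]
\end{prop}

\begin{proof}
We have $q_1-t\to\infty$, and for large $t$
\[
q_{j+1}-q_j=2k_j+(J_{j+1}-J_j)+(k_{j+1}-k_j)t\ge2k_j.
\]
So these solitons do form a disjoint union. By \eqref{eq:out} it has the same
data as $T_\infty^tS$.
\end{proof}

\subsection{Phase shifts}

\begin{prop}\label{prop:scattering}
Let $2\le\ell\le\infty$. Let $S=F_{k_1}\sqcup\dots\sqcup F_{k_r}\sqcup A$, where
the fast soliton $F_{k_j}$ starts at site $q_j$ and $A$ is slow, with $n$ balls
and $b$ baskets. Suppose that the speeds $v_j=\min(k_j,\ell)$ weakly decrease.
For all large $t$, the state $T_\ell^tS$ is the disjoint union of $\sigma^rA$,
translated by $t$, and of the solitons $F_{k_j}$ starting at the sites
$q_j+v_jt+\delta_j$, where
\begin{equation}\label{eq:phase}
\delta_j=(2n-b)+\sum_{i:\,v_i<v_j}2v_i-\sum_{i:\,v_i>v_j}2v_j.
\end{equation}
\end{prop}

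\begin{proof}
The shift $\delta_j$ depends only on $v_j$. So in the proposed state solitons of
equal speed keep their order and their distances, while those of different speeds
are far apart for large $t$. It is therefore a disjoint union, and we compare its
data \eqref{eq:out} with the data \eqref{eq:in} of $S$. The slow part has advanced
by $t$. To the left of $F_{k_j}$, the solitons with $v_i>v_j$ have been replaced
by those with $v_i<v_j$. When $v_i\ne v_j$ we have $\min(k_i,k_j)=\min(v_i,v_j)$.
Hence the label of the $j$-th string has increased by
\[
v_jt+\delta_j+b-2n-\sum_{i:\,v_i<v_j}2v_i+\sum_{i:\,v_i>v_j}2v_j=v_jt.
\]
These are the data of $T_\ell^tS$.
\end{proof}

With only two solitons present, and with phase shifts written in brackets, the
proposition says
\begin{equation}\label{eq:two}
F_{k}\ast F_{k'}\longrightarrow F_{k'}[-2k']\ast F_k[2k']
\quad(k'<\min(k,\ell)),\qquad
F_k\ast A\longrightarrow\sigma A\ast F_k[2n-b].
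\end{equation}

\begin{example}
Let $A=B_1U_3F$ start at site $6$. Its strings are $(1,8)$, $(1,10)$, and
$Y(A)=\{7,8,9,10\}$. So $\sigma A$ has balls at positions $6,10$ and baskets at
positions $7,8,9,11$. It is $U_3U_1$, starting at site $6$. A fast soliton that
overtakes $A$ is shifted by $2\cdot2-4=0$. This agrees with the figures of
\cite[Example 5.4]{LPS}.
\end{example}

\subsection{Counting solitons}
The \emph{pure} solitons are $F_k$, for $k\ge1$, and $B_{a_1}\cdots B_{a_s}$. The
former counts as a \emph{ball soliton} of amplitude $k$, and the latter as $s$
\emph{basket solitons} of amplitudes $a_1,\dots,a_s$. In
\cite[Proposition 5.5 and Remark 5.6]{LPS} the count is extended in two ways.
\begin{enumerate}
\item[(a)] In a disjoint union of basic solitons, cut each slow soliton into
\emph{chunks} by cutting in front of every site that holds no ball. Each ball of
a slow soliton counts as a ball soliton of amplitude one. Each chunk that has
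baskets counts as a basket soliton, whose amplitude is its number of baskets.
\item[(b)] For an arbitrary state, add many fast solitons on its left, evolve
until only pure solitons remain, and count these, omitting the added ones.
\end{enumerate}

\begin{prop}\label{prop:count}
Procedure \textup{(b)} does end in pure solitons. With either definition, the
ball amplitudes of $S$ are the lengths of its strings, and the basket amplitudes
are the sizes of the maximal intervals of consecutive integers in $Y(S)$.
\end{prop}

\begin{proof}
(a) By \eqref{eq:separated}, the string lengths of a disjoint union are its run
lengths. The integers outside $Y(S)$ are the labels of the boxes that are not
heads. So a maximal interval of $Y(S)$ consists of the baskets between two
successive such boxes. A basic slow soliton has a vacuum site on each side, and
inside it a box is a head exactly when it holds a ball. Hence these are the
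baskets of one chunk.

(b) Add $r$ fast solitons, and let $A$ be the slow part of $S$. By Lemma
\ref{lem:union} and Proposition \ref{prop:asymptotic}, the outcome consists of
fast solitons and a translate of $\sigma^rA$. The balls of $\sigma^rA$ have
positions $-2r+O(1)$ and its baskets have positions $-r+O(1)$. For large $r$ all
the balls thus lie far to the left of all the baskets, and only pure solitons
occur. Now apply (a) to the outcome. Its set of basket labels is a translate of
$Y(S)$, and its string lengths are those of $S$ and of the added solitons.
\end{proof}

We can now prove \cite[Theorem 5.8]{LPS}.

\begin{theorem}\label{thm:main}
The box-basket-ball system is solitonic:
\begin{enumerate}
\item for every state $S$ and all large $t$, the state $T_\infty^tS$ is a
disjoint union of basic solitons;
\item every $T_\ell$ preserves the numbers and the amplitudes of the ball
solitons and of the basket solitons;
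\item for $2\le\ell\le\infty$, the scattering under $T_\ell$ of any disjoint union
of solitons, arranged in decreasing order of speed, factorizes into two-body
scatterings.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Proposition \ref{prop:asymptotic}. Part (2) follows from Proposition
\ref{prop:count}, because $T_\ell$ fixes the string lengths and translates $Y$.

For (3), the solitons of speed one together form a slow state $A$, so Proposition
\ref{prop:scattering} applies. Perform instead the two-body scatterings
\eqref{eq:two}, once for each pair of solitons of different speeds and in any
order. This applies $\sigma$ to $A$ exactly $r$ times. Since $\sigma$ preserves
$n$ and $b$, the phase shifts received by $F_{k_j}$ are exactly the terms of
\eqref{eq:phase}. So the two outcomes agree.

If $A=A_1\sqcup\dots\sqcup A_s$ with the $A_i$ far apart, then they may also be
treated as separate bodies. Indeed, $2n-b$ is additive, and Lemma \ref{lem:union}
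gives $\sigma^rA=\sigma^rA_1\sqcup\dots\sqcup\sigma^rA_s$.
\end{proof}

\begin{remark}
Part (1) also holds for finite $\ell\ge2$, if speeds are measured under $T_\ell$.
Let $W$ be the word whose strings are the strings of $S$ of length at least
$\ell$. In the proof of Proposition \ref{prop:asymptotic}, use solitons $F_k$ only
for $k<\ell$, and put a translate of $W$ at the right end. This is possible
because Lemma \ref{lem:union} shifts all labels of $W$ by the same amount. In the
construction of the next section, no pair is removed from $W$ in the first
$\ell-1$ rounds, so all its runs and gaps have length at least $\ell$. Thus $W$ is
a disjoint union of solitons $F_k$ of speed $\ell$.
\end{remark}

\section{Proof of the linearization}\label{sec:proof}

\subsection{Walls}
Encode a word by its \emph{walls} $x_0<x_1<\dots<x_{2N-1}$, so that its runs are
$[x_0,x_1)$, $[x_2,x_3)$, and so on. We also allow weakly increasing sequences of
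even length, which we view as multisets. For such a sequence $x$ and an integer
$\ell\ge0$, put $x_{2N}=\infty$ and $\rho_0=\ell$, and define
\begin{equation}\label{eq:walls}
\mu_i=\min(x_{i+1}-x_i,\ \rho_i),\qquad
\rho_{i+1}=\ell-\rho_i+\mu_i,\qquad
(T_\ell x)_i=x_i+\mu_i.
\end{equation}
Then $0\le\mu_i\le\rho_i\le\ell$, and $T_0$ is the identity. If $x$ is a word and
$\ell\ge1$, then all $\mu_i\ge1$, and \eqref{eq:walls} is the carrier rule. Indeed,
$\rho_i$ is her free room at $x_i$ for even $i$ and her load for odd $i$, and she
changes exactly the first $\mu_i$ letters of $[x_i,x_{i+1})$. On any given word
$T_\infty$ agrees with $T_\ell$ for all large $\ell$, so we may take $\ell$ finite.

Let $(Dx)_i=x_i-i$. This shortens every run and every gap by one, and it is a
bijection from words to weakly increasing sequences of even length.

\begin{lemma}\label{lem:walls}\
\begin{enumerate}
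\item If $x$ is a word and $\ell\ge1$, then $DT_\ell x=T_{\ell-1}Dx+1$.
\item For any weakly increasing $x$ and any $z\in\Z$, we have
$T_\ell(x\cup\{z,z\})=T_\ell x\cup\{z,z\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The numbers $\mu_i-1$ and $\rho_i-1$ solve the recursion \eqref{eq:walls} for
$Dx$ and $\ell-1$.

(2) If the two new walls come first, then neither moves, and the next value of
$\rho$ is again $\ell$. Otherwise let $x_i\le z\le x_{i+1}$ and put
$s=\min(z-x_i,\rho_i)$. At the walls $x_i,z,z$ the recursion gives $\rho$ the
values $\rho_i$, $\ell-\rho_i+s$, $\rho_i-s$, and moves these walls by $s$, $0$,
$\mu_i-s$. The next value of $\rho$ is $\rho_{i+1}$, so all other walls move as
before. Either $s=z-x_i$ or $s=\mu_i$, and in both cases the three walls land at
$x_i+\mu_i$, $z$, $z$, in some order.
\end{proof}

\subsection{Strings}
For a nonzero word $x$, remove pairs of equal entries from $Dx$ until the entries
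are distinct:
\[
Dx=\bar x\cup\{z_1,z_1\}\cup\dots\cup\{z_u,z_u\}.
\]
The word $\bar x$ has $N$ fewer balls than $x$. So we may define the strings of
$x$ recursively: they are $(1,z_1),\dots,(1,z_u)$, and $(k+1,J)$ for each string
$(k,J)$ of $\bar x$. The zero word has no strings, and every other word has at
least one. Translating a word translates its labels.

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Every choice of $\bar x$ and of the multiset $\{z_1,\dots,z_u\}$ comes from exactly
one word $x$. By induction on the greatest length, so does every finite multiset
of strings.

We prove (1) by induction on $\ell$, the case $\ell=0$ being trivial. By Lemma
\ref{lem:walls},
\[
DT_\ell x=\bigl(T_{\ell-1}\bar x\cup\{z_1,z_1\}\cup\dots\cup\{z_u,z_u\}\bigr)+1,
\]
and $T_{\ell-1}\bar x$ is a word. So the labels of the strings of length one
increase by $1$, and those of length $k>1$ by $\min(k-1,\ell-1)+1=\min(k,\ell)$.

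We prove (2) by induction on $k$. The new word is $x'=\{p,p+k\}\cup x$, where all
walls of $x$ are at least $p+2k$. Hence
\[
Dx'=\{p,\,p+k-1\}\cup(Dx-2).
\]
If $k=1$, then $\{p,p\}$ is one more pair, and all the old labels drop by $2$. If
$k>1$, then the pairs are those of $Dx-2$. What remains is the word $\bar x-2$,
preceded by a run of length $k-1$ with head $p$ and at least $k-1$ zeros after it.
By induction the new string is $(k,p)$, and the label of an old string of length
$k'$ drops by $2+2\min(k-1,k'-1)=2\min(k,k')$.
\end{proof}

\end{document}
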